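\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbb}{\mathbf{b}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbf}{\mathbf{f}}
\newcommand{\mbk}{\mathbf{k}}
\newcommand{\mbl}{\mathbf{l}}
\newcommand{\mbv}{\mathbf{v}}
\newcommand{\mbw}{\mathbf{w}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\mbz}{\mathbf{z}}

\title{Global Existence of Flat Metrics with a Prescribed Derived Coframing}
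\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed $\R^3$-valued $2$-form $\Omega$ is given on a domain in $\R^3$, and one seeks a coframing $\omega$ with $\d\omega=\Omega$ whose associated metric is flat. Bryant and Clelland solved this problem near a nonsingular point when $\Omega$ is real-analytic. We solve it in the large and in the smooth category. If four coefficients of $\Omega$ satisfy a pointwise sign condition, then a solution exists on every compact part of a convex domain, and its metric is induced by an embedding into Euclidean space. Nothing is assumed about the size of the domain, of $\Omega$, or of the derivatives of $\Omega$. In particular, the problem is solvable for every $\Omega$ within an explicit uniform distance of a nonsingular constant form. We also show that the generic characteristic variety is a union of three lines, and we give examples in which the problem is solvable locally but not globally.
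\end{abstract}

\section{Introduction}

\subsection{The problem}
Let $\Omega=(\Omega^1,\Omega^2,\Omega^3)$ be a triple of closed $2$-forms on a $3$-manifold $M$. Bryant and Clelland \cite{BC} ask for a coframing $\omega$ of $M$ such that
\begin{equation}\label{problem}
\d\omega=\Omega\qquad\text{and}\qquad g=(\omega^1)^2+(\omega^2)^2+(\omega^3)^2\ \text{ is flat.}
\end{equation}
Any coframing of the form
\begin{equation}\label{ansatz}
\omega=\mba^{-1}\d\mbx,
\end{equation}
with $\mbx\colon M\to\R^3$ an immersion and $\mba\colon M\to\SO(3)$, has a flat metric.

The question comes from elasticity, where $\Omega$ is a distribution of dislocations in a body and a solution $(\mbx,\mba)$ is a placement of the body that is free of stress. It is therefore a question about all of $M$. The freedom to choose $\mbx$ matters: by \cite{A,AG}, a nonzero $\Omega$ with constant coefficients is never realized with $\mbx$ equal to the identity.

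\subsection{Initial discussion}
Call $\Omega$ \emph{nonsingular} if its components span a space of dimension at least $2$ at each point. Theorem~3.1 of \cite{BC} gives solutions near any point when $\Omega$ is nonsingular and real-analytic. Its proof uses the Cartan--K\"ahler theorem and so gives no solution on a domain chosen in advance. We know of no earlier general existence theorem for \eqref{problem} on such a domain.

Our main result, Theorem~\ref{main}, is the following. Let $M\subset\R^3$ be open and convex, with coordinates $y^1,y^2,y^3$. (Convexity in the $y^3$-direction is enough.) Suppose that $\Omega$ is smooth and that, for some constant vectors $\mbv_1,\mbv_2\in\R^3$,
\begin{equation}\label{sign}
\begin{aligned}
(\mbv_1\cdot\Omega)\wedge\d y^1&>0,&\qquad(\mbv_1\cdot\Omega)\wedge\d y^2&>0,\\
(\mbv_2\cdot\Omega)\wedge\d y^1&>0,&(\mbv_2\cdot\Omega)\wedge\d y^2&<0.
\end{aligned}
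\end{equation}
\emph{Then \eqref{problem} has a smooth solution \eqref{ansatz}, with $\mbx$ an embedding, on a neighborhood of any compact subset of $M$.}

Define a matrix $Z$ by $\Omega^i\wedge\d y^j=Z^i_j\,\d y^1\wedge\d y^2\wedge\d y^3$. With $\mbv_1=(1,1,0)$ and $\mbv_2=(1,-1,0)$, the hypothesis reads
\[
Z^1_1>|Z^2_1|,\qquad Z^2_2>|Z^1_2|,
\]
and the other five entries of $Z$ are unrestricted. At a single point, \eqref{sign} holds in suitable linear coordinates exactly when $\Omega$ is nonsingular there. Thus \eqref{sign} is a global form of the hypothesis of \cite{BC}.

A result of this kind is not what one would expect. The problem is a determined nonlinear system with real characteristics, and the lifespan of solutions of such a system normally depends on derivatives of the data. Condition \eqref{sign} involves no derivatives at all.

Section~\ref{sec:obstructions} shows that some global hypothesis is needed, and that the metric cannot in general be complete. We do not know whether \eqref{problem} is solvable for every nonsingular $\Omega$ on a closed ball.

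\subsection{A reduced system}
When $\mba$ is close to the identity, the problem becomes $\d\mbb\times\d\mbx=\Omega$ for two maps $\mbb,\mbx\colon M\to\R^3$. This equation is equivariant under all of $\mathrm{GL}(3,\R)$, so one component of $\Omega$ can be made as small as we like. In Section~\ref{sec:linear} we use this to discard that component. In Section~\ref{sec:reduced} we reduce what is left to two equations for a parametrization $\Phi(s,u,r)$ of $M$.

These two equations require a certain function on $M$ to be constant along the $r$-curves. That is a severe restriction, but it disappears under averaging. In Section~\ref{sec:zigzags} we fill $M$ with thin tubes around the $r$-curves, each of which has nearly all of its volume near a single point, and we let that point move rapidly from one tube to the next. The averaging can be carried out exactly, one layer at a time, by ordinary differential equations.

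\subsection{Background}
The formulation \eqref{ansatz}, and the tableau that appears in Lemma~\ref{tableau}, are taken from \cite{BC}. Hyperbolic estimates and the Nash--Moser theorem were applied to a system of this type by Bryant, Griffiths and Yang \cite{BGY}, and diagonal hyperbolic systems were used by DeTurck and Yang \cite{DY}. Those results are local. The idea of using a small parameter to solve a hyperbolic problem on an arbitrary compact domain goes back to Poznyak \cite{P}. Our use of fast oscillations is in the spirit of relaxed controls \cite{W} and convex integration \cite{G}. Koenigs nets and their duals are classical; see \cite[Section~2]{BS}.

For tame Fr\'echet spaces we refer to Hamilton \cite{H}. We use his Theorem~III.1.1.3 in this form: \emph{a smooth tame map between open subsets of tame Fr\'echet spaces is an open map if its derivative has a smooth tame family of right inverses.} We also use the linear Goursat problem on a rectangle. A system $f_u=\cdots$, $g_s=\cdots$, whose right sides are affine in $(f,g)$ with smooth coefficients, has a unique smooth solution with $f$ prescribed on the side where $u$ is least and $g$ on the side where $s$ is least. The solution is obtained by Picard iteration and depends smoothly on parameters.

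\section{Analysis of the linearized system}\label{sec:linear}

\subsection{Notation}
All maps are smooth unless we say otherwise. For $\R^3$-valued $1$-forms, set
\[
(\alpha\times\beta)(X,Y)=\alpha(X)\times\beta(Y)-\alpha(Y)\times\beta(X).
\]
We write $\widehat\mbb$ for the matrix of $\mbc\mapsto\mbb\times\mbc$. A dot over a letter denotes a first variation, and the subscripts $s,u,r$ denote partial derivatives.

In this section, $D$ is either a closed ball or the product of a closed rectangle and a circle. We regard $D$ as a Lipschitz domain in a flat torus $T^3$. Stein's extension operator \cite[Chapter~VI]{S} is bounded on every Sobolev space, so $C^\infty(D)$ is a tame direct summand of $C^\infty(T^3)$, and hence a tame space.

\subsection{Diagonal systems}
Fix a function $t$ on $D$ and constants $\Lambda_i\ge0$. By a \emph{diagonal system} we mean a linear system
\begin{equation}\label{diag}
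X_iv_i+\Lambda_iv_i+\sum_jc_{ij}v_j=h_i,\qquad i=1,\dots,n,
\end{equation}
in which the $X_i$ are real vector fields satisfying $X_it=1$.

\begin{Lemma}\label{linear}
The system \eqref{diag} has a solution $v$ on $D$ that is linear in $h$ and is a smooth tame function of $(X,c,h)$. For fixed $X$ and $c$, it satisfies $\|v\|_{C^1}\le C\|h\|_{C^3}$, with $C$ independent of the $\Lambda_i$.
\end{Lemma}

\begin{proof}
Extend $X$, $c$ and $h$ to $T^3$ by the extension operator, and choose an interval $[\tau_0,\tau_1]$ containing $t(D)$. On $[\tau_0,\tau_1]\times T^3$, solve the symmetric hyperbolic Cauchy problem
\[
\partial_\tau W_i+X_iW_i+\Lambda_iW_i+\sum_jc_{ij}W_j=h_i,\qquad W|_{\tau=\tau_0}=0.
\]
Since $X_it=1$ on $D$, the function $v(y)=W(t(y),y)$ solves \eqref{diag}.

Let $\|\cdot\|_m$ denote the $H^m(T^3)$ norm. For $m\ge3$ and $(X,c)$ bounded in $H^3$, the energy method and Moser's commutator inequality \cite[Chapters~13 and~16]{T} give
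\[
\|W(\tau)\|_m\le C_m\bigl(\|h\|_m+\|(X,c)\|_m\|h\|_3\bigr).
\]
The terms $\Lambda_iW_i$ have the favorable sign, so $C_m$ does not depend on the $\Lambda_i$. The $\tau$-derivatives of $W$ can be read off from the equation, so the solution operator is tame. The same estimate applies to right sides that depend on $\tau$. The derivatives of $W$ with respect to $(X,c)$ solve problems of that kind, so the solution operator is smooth tame.

Finally, $\partial_\tau W$ solves the homogeneous system with initial value $h$. Hence $W$ and $\partial_\tau W$ are bounded in $H^3\subset C^1$, uniformly in the $\Lambda_i$. This gives the last assertion.
\end{proof}

Let $P_\eps$ be a nonlinear differential operator on $D$ that depends smoothly on a real parameter $\eps$. We say that it is \emph{diagonalizable at $w_0$} if the following holds for $(\eps,w)$ near $(0,w_0)$. A solution of $DP_\eps(w)\dot w=h$ is obtained from any solution $v$ of a diagonal system with a fixed function $t$ and with $\Lambda_i=0$. Moreover, the coefficients of that system, its right side, and $\dot w$ are given by smooth differential expressions in $(\eps,w,h,v)$, the last two being linear in $(h,v)$.

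\begin{Proposition}\label{open}
Suppose that $P_\eps$ is diagonalizable at $w_0$, and let $\mathcal U$ be a neighborhood of $w_0$ in $C^\infty(D)$. Then $P_\eps(w)=h$ has a solution $w\in\mathcal U$ whenever $(\eps,h)$ is close enough to $(0,P_0(w_0))$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{linear}, $DP_\eps(w)$ has a smooth tame family of right inverses. Hence so does the derivative of $(\eps,w)\mapsto(\eps,P_\eps(w))$, and Hamilton's theorem applies.
\end{proof}

\subsection{The characteristic variety}
\begin{Lemma}\label{tableau}
Let $\omega$ and $\phi$ be linear maps from a $3$-dimensional space to $\R^3$, with $\omega$ invertible. Suppose that $\omega^{-1}\phi$ has distinct real eigenvalues $\mu_i$, with eigenvectors $X_i$, and set $\mbw_i=\omega(X_i)$. Then
\[
(B,Y)\mapsto\gamma=B\times\omega+Y\times\phi
\]
maps $\R^3\oplus\R^3$ isomorphically onto the space of $\gamma$ satisfying $\mbw_i\cdot\gamma(X_i)=0$ for $i=1,2,3$.
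\end{Lemma}

\begin{proof}
We have $\gamma(X_i)=(B+\mu_iY)\times\mbw_i$, so the image lies in the stated space, which has dimension~$6$. If $\gamma=0$, then $B+\mu_iY=c_i\mbw_i$ for some numbers $c_i$. It follows that
\[
(\mu_2-\mu_3)c_1\mbw_1+(\mu_3-\mu_1)c_2\mbw_2+(\mu_1-\mu_2)c_3\mbw_3=0.
\]
Thus each $c_i$ vanishes, and $B=Y=0$.
\end{proof}

\begin{Remark}
The image in Lemma~\ref{tableau} is the tableau $A_Q$ of \cite{BC}, with $Q=\phi\omega^{-1}$. For a covector $\xi$, it contains a nonzero element $\mbc\,\xi$ exactly when $\xi(X_1)\xi(X_2)\xi(X_3)=0$. The same argument works over $\mathbb C$. So, whenever $Q$ has distinct eigenvalues, the characteristic cubic is a union of three lines. This corrects the statement in the abstract of \cite{BC} that the cubic can be taken to be nonsingular, and it shows that the smooth cubics considered in their Remark~2.7 do not occur. Their existence theorems are unaffected.
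\end{Remark}

\subsection{Elimination of the third form}
Two maps $\mbx,\mbb$ into $\R^3$ form a \emph{hyperbolic pair} if
\begin{itemize}\itemsep=0pt
\item $\mbx$ is an embedding,
\item $(\d\mbx)^{-1}\d\mbb$ has three distinct real eigenvalues at each point, and
\item there is a function $t$ such that $\d t$ vanishes on no eigenvector.
\end{itemize}
On a closed ball this is an open condition.

\begin{Proposition}\label{eliminate}
Let $\Omega$ be a closed $\R^3$-valued $2$-form on a closed ball $D$, and let $\mbv_1,\mbv_2\in\R^3$ be linearly independent. Suppose that there is a hyperbolic pair on $D$ with
\[
\d\mbb\times\d\mbx=(\mbv_1\cdot\Omega,\ \mbv_2\cdot\Omega,\ 0).
\]
Then \eqref{problem} has a solution on $D$ of the form \eqref{ansatz}, induced by an embedding.
\end{Proposition}

\begin{proof}
For a real number $\delta$, set
\[
S=\sum_{n\ge1}\frac{\delta^{n-1}}{n!}\,\widehat\mbb^{\,n},\qquad R=I_3+\delta S=\exp(\delta\widehat\mbb),\qquad P_\delta(\mbf,\mbx,\mbb)=S\,\d\mbx-\d\mbf,
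\]
where $\mbf\colon D\to\R^3$ is a further unknown. In particular, $P_0=\mbb\times\d\mbx-\d\mbf$.

We first show that $P_\delta$ is diagonalizable at $(0,\mbx,\mbb)$ for every hyperbolic pair. Put $\omega=R\,\d\mbx$, and define $\phi$ and $B$ by $\d S=\widehat\phi R$ and $\dot S=\widehat BR$. When $\delta=0$ we have $\phi=\d\mbb$ and $B=\dot\mbb$. So, for small $\delta$, the map $\dot\mbb\mapsto B$ is a pointwise isomorphism, and Lemma~\ref{tableau} applies to $(\omega,\phi)$. With $Y=R\dot\mbx$ and $v=\dot\mbf-S\dot\mbx$, the linearized equation is
\[
B\times\omega+Y\times\phi-\d v=h.
\]
Normalize the eigenvectors by $X_it=1$. By Lemma~\ref{tableau}, this equation can be solved algebraically for $(B,Y)$ exactly when $\mbw_i\cdot X_iv=-\mbw_i\cdot h(X_i)$ for each $i$. In terms of $v_i=\mbw_i\cdot v$, these conditions are
\[
X_iv_i-(X_i\mbw_i)\cdot v=-\mbw_i\cdot h(X_i).
\]
The $\mbw_i$ form a basis, so this is a diagonal system. Then $B$, $Y$ and $v$ determine $\dot\mbb$, $\dot\mbx$ and $\dot\mbf$.

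Now complete $\mbv_1,\mbv_2$ to a basis by $\mbv_3$, and write $\mbv_3\cdot\Omega=\d\eta$. By Proposition~\ref{open}, we can solve $P_0=\mbb\times\d\mbx+(0,0,\eps\eta)$ for some small $\eps\ne0$. This gives a hyperbolic pair $(\mbx',\mbb')$ with $\d\mbb'\times\d\mbx'=G\Omega$, where $G$ is the invertible matrix with rows $\mbv_1$, $\mbv_2$, $\eps\mbv_3$.

Let $E={}^tG$. The identity $E\mbb\times E\mbc=(\det E)\,{}^tE^{-1}(\mbb\times\mbc)$ shows that the hyperbolic pair
\[
(\mbx'',\mbb'')=(E\mbx',\ E\mbb'/\det E)
\]
satisfies $\d\mbb''\times\d\mbx''=\Omega$.

Apply Proposition~\ref{open} again, to solve $P_\delta=\mbb''\times\d\mbx''$ for some small $\delta>0$. The solution has $\mbx$ an embedding and satisfies $\d(R\,\d\mbx)=\delta\,\d(S\,\d\mbx)=\delta\Omega$. So $R\,\d(\mbx/\delta)$ is the required coframing.
\end{proof}

\section{The reduced system}\label{sec:reduced}

\subsection{Formulation}
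Let $S^1=\R/\mathbb Z$ and $M_0=\R^2\times S^1$, with coordinates $y^1,y^2,y^3$. Let $\Upsilon_1$ and $\Upsilon_2$ be closed $2$-forms on $M_0$, and define vector fields $V_1,V_2$ by $\Upsilon_a=\det(V_a,\cdot\,,\cdot)$. For $\mbc\in\R^2$, write $V_\mbc=c^1V_1+c^2V_2$.

Let $\Sigma$ be a closed rectangle with coordinates $(s,u)$, let $r$ be the coordinate on $S^1$, and let $\mbk,\mbl\colon\Sigma\to\R^2$ be given. The \emph{reduced system} for a map $\Phi\colon\Sigma\times S^1\to M_0$ is
\begin{equation}\label{reduced}
\det(V_\mbk,\Phi_s,\Phi_r)=0,\qquad\det(V_\mbl,\Phi_u,\Phi_r)=0,
\end{equation}
where the vector fields are evaluated at $\Phi$. We denote the pair of left sides by $\mathcal E(\Phi)$. A solution is \emph{admissible} if
\[
\Delta=\det(V_\mbk,V_\mbl,\Phi_r)
\]
vanishes nowhere. This does not require that $\Jac\Phi=\det(\Phi_s,\Phi_u,\Phi_r)$ be nonzero.

\subsection{Perturbation of admissible solutions}
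At any $\Phi$ with $\Delta\neq0$, whether or not it is a solution, consider variations $\dot\Phi=\alpha V_\mbk+\beta V_\mbl$. No derivative of $\alpha$ occurs in the variation of the first equation, and no derivative of $\beta$ occurs in that of the second. The coefficient of $\beta_s$ in the first is $\Delta$, and the coefficient of $\alpha_u$ in the second is $-\Delta$. After division by these, the linearized system is
\begin{equation}\label{redlin}
X\beta+c_{11}\beta+c_{12}\alpha=h_1,\qquad X'\alpha+c_{21}\beta+c_{22}\alpha=h_2,
\end{equation}
where $X\equiv\partial_s$ and $X'\equiv\partial_u$ modulo $\partial_r$. This is a diagonal system with $t=s+u$. By Proposition~\ref{open}, an admissible solution persists when $\mbk$ and $\mbl$ are deformed smoothly by a small amount.

The solutions that we will construct first are degenerate. The next lemma removes the degeneracy.

\begin{Lemma}\label{thicken}
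Let $\Phi$ be an admissible solution with $\Jac\Phi\ge0$. Suppose that $\Phi_s=0$ and $\det(V_\mbk,\Phi_u,\Phi_r)>0$ wherever $\Jac\Phi=0$. Then there are admissible solutions with positive Jacobian, for the same $\mbk$ and $\mbl$, that are arbitrarily $C^1$-close to $\Phi$.
\end{Lemma}

\begin{proof}
Integrating along $X'$, we find a positive function $\alpha_0$ with $X'\alpha_0+c_{22}\alpha_0=0$. For large $\Lambda$, set $\beta_0=-c_{12}\alpha_0/\Lambda$, and look for a solution of the homogeneous system \eqref{redlin} of the form
\[
(\alpha,\beta)=e^{\Lambda s}(\alpha_0+\alpha_1,\ \beta_0+\beta_1).
\]
The equations for $(\alpha_1,\beta_1)$ are
\[
(X+\Lambda+c_{11})\beta_1+c_{12}\alpha_1=-(X+c_{11})\beta_0,\qquad
(X'+c_{22})\alpha_1+c_{21}\beta_1=-c_{21}\beta_0.
\]
By Lemma~\ref{linear}, they have a solution that is $O(1/\Lambda)$ in $C^1$. At a zero of $\Jac\Phi$, the resulting variation of the Jacobian is
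\[
\det(\dot\Phi_s,\Phi_u,\Phi_r)=e^{\Lambda s}\bigl(\Lambda\alpha_0\det(V_\mbk,\Phi_u,\Phi_r)+O(1)\bigr).
\]
Fix $\Lambda$ so large that this is positive at every such zero.

Since $\mathcal E(\Phi)=0$, the operator
\[
P_\eps(w)=\eps^{-1}\mathcal E\bigl(\Phi+\eps(\dot\Phi+w)\bigr)
\]
extends smoothly to $\eps=0$, and $P_0(0)=0$. Its linearization in $w$ is that of $\mathcal E$ at $\Phi+\eps(\dot\Phi+w)$, so it is diagonalizable at $0$. By Proposition~\ref{open}, for all small $\eps>0$ there is a solution of $P_\eps(w)=0$ in any prescribed neighborhood of $0$. If that neighborhood is small enough, the variation of the Jacobian in the direction $\dot\Phi+w$ has a fixed positive lower bound near the zeros of $\Jac\Phi$. Hence $\Phi+\eps(\dot\Phi+w)$ has positive Jacobian for small $\eps>0$.
\end{proof}

\subsection{Koenigs nets and hyperbolic pairs}
\begin{Proposition}\label{koenigs}
Suppose that
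\begin{enumerate}\itemsep=0pt
\item[(i)] $\mbk$ depends only on $s$, is nowhere zero, and satisfies $k^1,k^2\ge0$;
\item[(ii)] $l^1>0>l^2$; and
\item[(iii)] $\mbl_s$ is everywhere a multiple of $\mbk$.
\end{enumerate}
Let $\Phi$ be an admissible solution of \eqref{reduced} with positive Jacobian. Then there are a map $\Phi'$, arbitrarily $C^1$-close to $\Phi$, and maps $\mbx,\mbb\colon\Sigma\times\R\to\R^3$ such that
\[
\d\mbb\times\d\mbx=\Phi'^*(\Upsilon_1,\Upsilon_2,0),
\]
and such that $(\mbx,\mbb)$ is a hyperbolic pair on each compact subset.
\end{Proposition}

\begin{proof}
\emph{The net.} By (iii), there is a function $\Gamma$ on $\Sigma$ with $\mbl_s=\Gamma_u\mbk$. Solve the Goursat problem
\[
\partial_u\mbk^\eps=\eps(\Gamma_u\mbk^\eps+\eps\Gamma_s\mbl^\eps),\qquad
\partial_s\mbl^\eps=\Gamma_u\mbk^\eps+\eps\Gamma_s\mbl^\eps,
\]
with boundary data given by $\mbk$ and $\mbl$. The solution is smooth in $\eps$ and equals $(\mbk,\mbl)$ when $\eps=0$. For small $\eps$, there is therefore an admissible solution $\Phi'$ of the reduced system for $(\mbk^\eps,\mbl^\eps)$ that is close to $\Phi$ and has positive Jacobian. Let $\Delta$ now refer to this solution. Its sign does not depend on $\eps$, and we choose $\eps$ so that $\eps\Delta<0$.

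Define $\mbz\colon\Sigma\to\R^2$ by $\d\mbz=\mbk^\eps\d s+\eps\mbl^\eps\d u$. This form is closed, and
\[
\mbz_{us}=\eps(\Gamma_u\mbz_s+\Gamma_s\mbz_u).
\]
That is, $\mbz$ is a Koenigs net. With $\nu=e^{-2\eps\Gamma}$, the last equation says that $\nu(\mbz_u\d u-\mbz_s\d s)$ is closed, so we can write it as $\d\mbz^*$.

By (i) and (ii), for small $\eps$ the values of $\mbk^\eps$ and $\mbl^\eps$ lie in open convex cones $C$ and $C'$ with $C\cap(\pm C')=\varnothing$. Integrating $\d\mbz$ along a horizontal and a vertical segment shows that $\mbz$ is injective. So $\mbz$ is an embedding.

\emph{Potentials.} Let $\Theta=\Phi'^*(\Upsilon_1,\Upsilon_2)$, and let $J$ be the rotation of $\R^2$ through $\pi/2$. The reduced system says that
\[
\mbz_s\cdot\Theta(\partial_r,\partial_s)=\mbz_u\cdot\Theta(\partial_r,\partial_u)=0.
\]
So there are functions $p$ and $q$ on $\Sigma\times\R$ with
\[
\Theta(\partial_r,\cdot)=J(p_r\,\mbz_u\d u+q_r\,\mbz_s\d s).
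\]
The form $\Theta-J\,\d(p\,\mbz_u\d u+q\,\mbz_s\d s)$ is closed and is annihilated by $\partial_r$. It therefore equals $J\mbc\,\d u\wedge\d s$ for some $\mbc\colon\Sigma\to\R^2$. In the basis $\mbz_s,\mbz_u$, the equation $(q_0\mbz_s)_u-(p_0\mbz_u)_s=\mbc$ is a linear Goursat system for functions $p_0,q_0$ on $\Sigma$. Adding a solution to $(p,q)$, we obtain
\begin{equation}\label{potential}
\Theta=J\,\d(p\,\mbz_u\d u+q\,\mbz_s\d s).
\end{equation}

Modulo $\Phi'_r$, we have $\Phi'_s\equiv mV_{\mbz_s}$ and $\Phi'_u\equiv m'V_{\mbz_u}$ for some functions $m,m'$. Then $\Jac\Phi'=mm'\eps\Delta$. With $\kappa=\mbz_s\cdot J\mbz_u$, we also have
\[
\kappa p_r=\det(V_{\mbz_s},\Phi'_r,\Phi'_u)=-m'\eps\Delta,\qquad
-\kappa q_r=\det(V_{\mbz_u},\Phi'_r,\Phi'_s)=m\eps\Delta.
\]
Consequently $\kappa^2p_rq_r=\eps\Delta\Jac\Phi'<0$.

\emph{The pair.} Set
\[
\mbx=\Bigl(\mbz,\ \frac{p-q}{2\nu}\Bigr),\qquad\mbb=\Bigl(\mbz^*,\ \frac{p+q}2\Bigr).
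\]
The third component of $\d\mbb\times\d\mbx$ is $\bigl(\det(\mbz^*_u,\mbz_s)-\det(\mbz^*_s,\mbz_u)\bigr)\d u\wedge\d s=0$. Its first two components are $J\,\d(b^3\d\mbz+x^3\d\mbz^*)$, which equals $\Theta$ by \eqref{potential}.

Since $p_rq_r<0$, the derivative $x^3_r$ never vanishes. As $\mbz$ is an embedding, so is $\mbx$. The endomorphism $(\d\mbx)^{-1}\d\mbb$ has $\partial_r$ as an eigenvector, with eigenvalue
\[
\nu\,\frac{p_r+q_r}{p_r-q_r}\in(-\nu,\nu).
\]
Modulo $\partial_r$, it multiplies $\partial_u$ by $\nu$ and $\partial_s$ by $-\nu$. So its eigenvalues are real and distinct, and the other two eigenvectors are congruent to $\partial_u$ and $\partial_s$ modulo $\partial_r$. On a compact set we may take $t=r+A(s+u)$ with $A$ large.
\end{proof}

\section{Zigzags}\label{sec:zigzags}

In this section we assume that the fields $V_a=(V_a^1,V_a^2,V_a^3)$ are bounded on $M_0$, together with each of their derivatives, and that for some $c>0$
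\begin{equation}\label{sign0}
V_1^1\ge c,\qquad V_2^1\ge c,\qquad V_1^2\ge c,\qquad V_2^2\le-c.
\end{equation}
Fix $L>1$ and set $I=[-L,L]$.

\subsection{Averaging}
We need the following form of the classical averaging principle.

\begin{Lemma}\label{average}
Let $G_N(u,\xi)$ and $G(u,\xi)$ be time-dependent vector fields on $\R^d$, piecewise continuous in the time $u\in I$. Suppose that they and each of their $\xi$-derivatives are bounded uniformly in $N$, and that $\int_{-L}^u(G_N-G)\,\d u\to0$ locally uniformly. Then the flows of the $G_N$ converge locally uniformly to the flow of $G$, together with all derivatives with respect to the initial point. The same holds with parameters.
\end{Lemma}

\begin{proof}
A trajectory $\xi(u)$ of $G$ is Lipschitz. Approximating it by step functions shows that $\int_{-L}^u(G_N-G)(u,\xi(u))\,\d u\to0$. Gronwall's inequality then gives the convergence of the flows. The variational equations bound each derivative of the flows uniformly in $N$, so the derivatives converge by interpolation.
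\end{proof}

Given a partition $-L=s_0<\dots<s_n=L$, call the set $\{s_{j-1}\le s\le s_j\}$ the $j$-th \emph{layer} of $I\times I\times S^1$. A \emph{zigzag} is a continuous map $\Phi\colon I\times I\times S^1\to M_0$, smooth on each layer, such that
\begin{enumerate}\itemsep=0pt
\item[(Z1)] $\Phi_s$ is a positive multiple of $V_1$ on odd layers, and of $V_2$ on even layers;
\item[(Z2)] the \emph{densities} $\rho_a=\det(V_a,\Phi_u,\Phi_r)$, $a=1,2$, are positive; and
\item[(Z3)] $\det(V_1,V_2,\Phi_r)$ vanishes nowhere.
\end{enumerate}
On a slice where $s$ is constant, $\Phi^*\Upsilon_a=\rho_a\,\d u\wedge\d r$. Because $\Upsilon_a$ is closed and has kernel $V_a$, the densities satisfy
\begin{equation}\label{conserved}
\partial_s\rho_1=0\ \text{ on odd layers},\qquad\partial_s\rho_2=0\ \text{ on even layers}.
\end{equation}

By \eqref{sign0}, there are positive functions $g_1,g_2$ such that the first two components of $g_1V_1+g_2V_2$ are $1$ and $0$. Flow the point $(-L,u,r)$ along this field for time $s+L$. The result is a map
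\[
\Psi(s,u,r)=(s,u,\psi(s,u,r)),\qquad\psi_r>0.
\]

\begin{Lemma}\label{exist}
There are zigzags arbitrarily $C^0$-close to $\Psi$.
\end{Lemma}

\begin{proof}
The map $\Psi$ satisfies (Z2) and (Z3), since
\[
\det(V_a,\Psi_u,\Psi_r)=V_a^1\psi_r>0,\qquad\det(V_1,V_2,\Psi_r)=(V_1^1V_2^2-V_1^2V_2^1)\psi_r<0.
\]
Divide $I$ into $n$ equal parts. Starting from $(-L,u,r)$, flow along $2g_1V_1$ on the odd parts and along $2g_2V_2$ on the even parts. The resulting map satisfies (Z1). By Lemma~\ref{average}, with $s$ as the time, it converges to $\Psi$ as $n\to\infty$, together with its $u$- and $r$-derivatives. So it satisfies (Z2) and (Z3) for large $n$.
\end{proof}

\subsection{Prescribing the densities}
Fix the partition, and consider sequences of functions of $(s,u,r)$ that are smooth on each layer and have limits that are smooth on each layer. Such a sequence is \emph{bounded} if each of its derivatives $\partial_s^i\partial_r^j$, $i,j\ge0$, is bounded uniformly along the sequence. It converges \emph{weakly} if it is bounded and its integrals in $u$ over $[-L,u]$ converge uniformly. It converges \emph{strongly} if it converges uniformly and both it and its $u$-derivative are bounded.

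Strong convergence is preserved by composition with smooth functions and, by interpolation, by $\partial_s$ and $\partial_r$. The $u$-derivative of a strongly convergent sequence converges weakly. The product of a strongly convergent sequence and a weakly convergent one converges weakly to the product of the limits. To see this, replace the first factor by its limit and integrate by parts.

The following proposition is the main step. It says that the densities of a zigzag can be prescribed freely, up to weak convergence.

\begin{Proposition}\label{densities}
Let $\bar\Phi$ be a zigzag with densities $\bar\rho_a$. Let $\rho_1^N,\rho_2^N$ be positive continuous functions, smooth on each layer, that satisfy \eqref{conserved} and converge weakly to $\bar\rho_1,\bar\rho_2$. Then, for large $N$, they are the densities of zigzags $\Phi^N$ that converge strongly to $\bar\Phi$.
\end{Proposition}

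\begin{proof}
We construct $\Phi^N$ one layer at a time, with $\Phi^N=\bar\Phi$ where $u=-L$. We treat an odd layer. For an even layer, exchange the indices $1$ and $2$.

By \eqref{sign0}, each orbit of $V_1$ meets each level set of $y^1$ exactly once. So there are global coordinates $(t,Y)$ on $M_0$, with $t=y^1$ and $Y\in\R\times S^1$, in which $V_1$ is a positive multiple of $\partial_t$. In these coordinates, $\Upsilon_1$ is an area form in $Y$ alone, and
\[
\Upsilon_2=\d t\wedge\theta+F\,\d Y^1\wedge\d Y^2,\qquad\theta=\theta_1\d Y^1+\theta_2\d Y^2,
\]
where $\theta_1,\theta_2,F$ are functions of $(t,Y)$. On the layer, $\bar\Phi=(\bar\tau(s,u,r),\bar Y(u,r))$. Condition (Z1) says that $\bar\tau_s>0$, and (Z3) says that $\theta(\bar Y_r)\ne0$. We look for $\Phi^N$ in the form $(\tau^N(s,u,r),Y^N(u,r))$.

On any layer but the first, $Y^N$ is determined by the values of $\Phi^N$ at the end of the preceding layer. By induction, $Y^N\to\bar Y$ strongly, and
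\begin{equation}\label{first}
(Y^N)^*\Upsilon_1=\rho_1^N\,\d u\wedge\d r.
\end{equation}
On the first layer, extend $\bar Y$, and with it $\bar\rho_1$, to a slightly larger interval in $u$. Set $Y^N(u,r)=\bar Y(U^N(u,r),r)$, where $U^N$ is defined by
\[
\int_{-L}^{U^N}\bar\rho_1\,\d u=\int_{-L}^u\rho_1^N\,\d u.
\]
Then $U^N\to u$ strongly, so again $Y^N\to\bar Y$ strongly and \eqref{first} holds.

Thus $\Phi^N$ has first density $\rho_1^N$, whatever $\tau^N$ may be. It has second density $\rho_2^N$ exactly when $\tau=\tau^N$ satisfies
\begin{equation}\label{tau}
\theta(Y^N_r)\,\tau_u-\theta(Y^N_u)\,\tau_r+F\det(Y^N_u,Y^N_r)=\rho_2^N,
\end{equation}
where $\theta$ and $F$ are evaluated at $(\tau,Y^N)$. This is a scalar quasilinear equation in $(u,r)$, with $s$ as a parameter. We impose $\tau=\bar\tau$ at $u=-L$. The characteristic equations are
\[
\frac{\d r}{\d u}=-\frac{\theta(Y^N_u)}{\theta(Y^N_r)},\qquad
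\frac{\d\tau}{\d u}=\frac{\rho_2^N-F\det(Y^N_u,Y^N_r)}{\theta(Y^N_r)}.
\]
For large $N$, the denominators are bounded away from zero in a fixed neighborhood of the graph of $\bar\tau$. There the right sides are \emph{linear} in the weakly convergent quantities $Y^N_u$ and $\rho_2^N$. Their coefficients are smooth functions of $\tau$ and of the strongly convergent quantities $Y^N$ and $Y^N_r$. So, after the right sides are cut off outside that neighborhood, Lemma~\ref{average} applies. The limit is the characteristic system of the equation satisfied by $\bar\tau$.

The characteristics of the limit system that start on the initial curve stay on the graph of $\bar\tau$. For each $(s,u)$, they define a diffeomorphism of $S^1$, which sends the initial value of $r$ to its current value. By Lemma~\ref{average}, for large $N$ the characteristics of \eqref{tau} stay in the region where the cutoff has no effect, and they too define diffeomorphisms. Hence \eqref{tau} has a smooth solution $\tau^N$ on the whole layer, and $\tau^N\to\bar\tau$ uniformly with all $s$- and $r$-derivatives. Equation \eqref{tau} then shows that $\tau^N_u$ is bounded, so the convergence is strong.

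For large $N$, we therefore have $\tau^N_s>0$ and $\theta(Y^N_r)\ne0$. These are (Z1) and (Z3), and (Z2) holds because the $\rho_a^N$ are positive.

It remains to check continuity where the layer meets the preceding one. There the $t$-coordinate of the slice already constructed also solves \eqref{tau}, since that slice has second density $\rho_2^N$. It has the same initial data as $\tau^N$, so the two agree by uniqueness.
\end{proof}

\begin{Corollary}\label{balanced}
There are zigzags, arbitrarily $C^0$-close to $\Psi$, whose densities have the form
\[
\rho_a=m(u,r)\,\lambda_a(s,u),\qquad a=1,2,
\]
where $m$ is smooth and positive, and the $\lambda_a$ are positive, continuous, smooth on each layer, and satisfy \eqref{conserved}.
\end{Corollary}

\begin{proof}
Take a zigzag close to $\Psi$ from Lemma~\ref{exist}, with densities $\bar\rho_a$. Let $\chi$ be a smooth positive function on $S^1$ with integral $1$, and let $\chi*\bar\rho_a$ denote convolution in $r$. These convolutions satisfy \eqref{conserved}, and they converge smoothly on each layer to $\bar\rho_a$ as $\chi$ concentrates at $0$. By Proposition~\ref{densities}, we can fix $\chi$ so that they are the densities of a zigzag close to $\Psi$.

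Now set
\[
\rho_a^N(s,u,r)=\chi(r-Nu)\,\bar\rho_a(s,u,Nu).
\]
These functions have the required form and satisfy \eqref{conserved}. Their $s$- and $r$-derivatives are bounded uniformly in $N$. Averaging over the fast variable $Nu\in S^1$ shows that they converge weakly to $\chi*\bar\rho_a$. A second application of Proposition~\ref{densities} completes the proof.
\end{proof}

\section{Global solvability}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $M\subset\R^3$ be an open set that meets each line parallel to the $y^3$-axis in an interval, possibly empty. Let $\Omega$ be a smooth closed $\R^3$-valued $2$-form on $M$ that satisfies \eqref{sign} for some $\mbv_1,\mbv_2\in\R^3$. Then each compact set $K\subset M$ has a neighborhood $U$ on which there are a smooth embedding $\mbx\colon U\to\R^3$ and a smooth map $\mba\colon U\to\SO(3)$ such that the coframing $\omega=\mba^{-1}\d\mbx$ satisfies $\d\omega=\Omega$. In particular, $\omega$ solves \eqref{problem} on $U$.
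\end{Theorem}

\begin{proof}
Enlarging $K$, we need only solve the problem on its interior. By \eqref{sign}, $\mbv_1$ and $\mbv_2$ are linearly independent. Complete them to a basis by $\mbv_3$.

\emph{Step 1: Extension of $\Omega$.} Let $V$ be the divergence-free field corresponding to one of the forms $\mbv_a\cdot\Omega$, $a=1,2,3$. By the hypothesis on $M$ and a partition of unity, there is a compactly supported function $\zeta(y^1,y^2)$ whose graph lies in $M$ over a neighborhood of the projection of $K$. The vertical segments joining $K$ to this graph form a compact set $K'\subset M$.

Choose functions $W^1,W^2$ on $\R^3$ that agree with $V^1,V^2$ near $K'$, are periodic in $y^3$ with a large period, and are constant for large $|(y^1,y^2)|$. For $a=1,2$, choose them to have everywhere the signs required by \eqref{sign}. Next add to $W^j$ a function $\bigl(C_j-\int W^j\d y^3\bigr)\chi(y^3)$. Here the integral is over a period, $\chi\ge0$ is periodic with integral $1$ over a period and vanishes near $K'$, and the constant $C_j$ is large with the appropriate sign. This preserves the signs and makes $\int W^j\d y^3$ constant. Finally, set
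\[
W^3=f(y^1,y^2)-\int_\zeta^{y^3}(\partial_1W^1+\partial_2W^2)\,\d y^3,
\]
where $f$ has compact support and equals $V^3(y^1,y^2,\zeta)$ near the projection of $K$. Then $W$ is periodic in $y^3$, is divergence-free, has bounded derivatives of all orders, and agrees with $V$ on $K$.

After rescaling $y^3$, we may therefore assume that $\Omega$ is pulled back from $M_0$, and that the forms $\Upsilon_a=\mbv_a\cdot\Omega$, $a=1,2$, satisfy the assumptions of Section~\ref{sec:zigzags}. Choose a closed ball $D\supset K$ in $\R^3$, and choose $L$ so that $|y^1|,|y^2|<L-1$ on $D$.

\emph{Step 2: A degenerate solution of the reduced system.} Let $\Phi$ be a zigzag with $n$ layers as in Corollary~\ref{balanced}. Choose a smooth nondecreasing function $\sigma\colon[0,2n-1]\to I$ with the following properties. It maps $[2j-2,2j-1]$ onto $[s_{j-1},s_j]$, with $\sigma'>0$ in the interior, and it is constant on each interval $[2j-1,2j]$. Set $\Sigma=[0,2n-1]\times I$ and
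\[
\Phi^0(s,u,r)=\Phi(\sigma(s),u,r),\qquad
\mbl(s,u)=\bigl(\lambda_2(\sigma(s),u),\,-\lambda_1(\sigma(s),u)\bigr).
\]
These maps are smooth, since all derivatives of $\sigma$ vanish at the junctions. Choose a smooth, nowhere zero $\mbk(s)$ with $k^1,k^2\ge0$ that equals $(1,0)$ on the intervals mapped to odd layers and $(0,1)$ on those mapped to even layers. Thus $\mbk$ turns only where $\Phi^0_s$ and $\mbl_s$ vanish.

By (Z1), $\Phi^0_s$ is a multiple of $V_\mbk$, which gives the first equation of \eqref{reduced}. The second holds because
\[
\det(V_\mbl,\Phi^0_u,\Phi^0_r)=\lambda_2\rho_1-\lambda_1\rho_2=0.
\]
Since $\det(\mbk,\mbl)<0$, condition (Z3) shows that $\Phi^0$ is admissible. By \eqref{conserved}, $\mbl_s$ is a multiple of $\mbk$. So conditions (i)--(iii) of Proposition~\ref{koenigs} hold. Finally, by (Z1) and (Z2), $\Jac\Phi^0$ is a positive multiple of $\sigma'$, and
\[
\det(V_\mbk,\Phi^0_u,\Phi^0_r)=k^1\rho_1+k^2\rho_2>0.
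\]
So the hypotheses of Lemma~\ref{thicken} hold as well.

\emph{Step 3: Conclusion.} Apply Lemma~\ref{thicken} and then Proposition~\ref{koenigs}. We obtain a map $\Phi'$ with positive Jacobian, and a pair $(\mbx,\mbb)$ on $\Sigma\times\R$ with $\d\mbb\times\d\mbx=\Phi'^*(\Upsilon_1,\Upsilon_2,0)$. We may assume that $\Phi'$ is within distance less than $1$ of $\Psi(\sigma(s),u,r)$.

Lift $\Phi'$ to a proper map $\Sigma\times\R\to\R^3$. Over the open set $O=\{|y^1|,|y^2|<L-1\}$ it has degree $1$, because it is properly homotopic to an orientation-preserving diffeomorphism onto $I\times I\times\R$ through maps that keep the boundary outside $O$. Its Jacobian is positive, so each point of $O$ has exactly one preimage. Thus $\Phi'$ has a smooth inverse on $O\supset D$.

Composing $(\mbx,\mbb)$ with this inverse gives a hyperbolic pair on $D$ with $\d\mbb\times\d\mbx=(\mbv_1\cdot\Omega,\mbv_2\cdot\Omega,0)$. Proposition~\ref{eliminate} now gives the theorem.
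\end{proof}

Let $\|\cdot\|$ denote the operator norm. The distance from a matrix $Z_0$ to the matrices of rank at most $1$ is its second singular value $\sigma_2(Z_0)$.

\begin{Corollary}\label{ball}
Let $\Omega$ be a smooth closed $\R^3$-valued $2$-form on a convex open set $M\subset\R^3$. Suppose that its coefficient matrix satisfies
\[
\|Z(y)-Z_0\|<\frac{\sigma_2(Z_0)}{\sqrt2}\qquad\text{for all }y\in M,
\]
for some constant matrix $Z_0$. Then the conclusion of Theorem~\ref{main} holds.
\end{Corollary}

\begin{proof}
After a rotation of the coordinates $y$, the first two columns of $Z_0$ are $\sigma_1\mbw_1$ and $\sigma_2\mbw_2$, with $\mbw_1,\mbw_2$ orthonormal and $\sigma_1\ge\sigma_2$. Take $\mbv_1=\mbw_1+\mbw_2$ and $\mbv_2=\mbw_1-\mbw_2$. For $Z_0$, the four coefficients in \eqref{sign} are $\sigma_1$, $\sigma_2$, $\sigma_1$ and $-\sigma_2$. Since $|\mbv_a|=\sqrt2$, replacing $Z_0$ by $Z(y)$ changes each of them by less than $\sigma_2$.
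\end{proof}

\begin{Remark}
The corollary becomes false if $1/\sqrt2$ is replaced by any constant greater than~$1$. To see this, take $Z_0=I_3$, and let $\Omega$ be a small multiple, on the unit ball, of the form in \cite[Example~4.1]{BC}. That form admits no solution near the origin.
\end{Remark}

\section{Obstructions}\label{sec:obstructions}

We conclude with examples in which the problem is solvable near every point but fails to be solvable globally.

\begin{Proposition}\label{complete}
Let $\Omega=(\Omega^1,\Omega^2,0)$ be nonsingular. If \eqref{problem} has a solution whose metric is complete, then the plane field spanned by the kernels of $\Omega^1$ and $\Omega^2$ is integrable.
\end{Proposition}

\begin{proof}
Write the structure equations of the flat metric as $\d\omega=\phi\times\omega$ and $\d\phi=\frac12\phi\times\phi$. Since $\omega^3$ is closed and has unit length, its dual vector field $e$ has geodesic orbits, and $S=\nabla e$ is symmetric. Flatness gives $\nabla_eS=-S^2$. A nonzero eigenvalue of $S$ would blow up in finite time in one direction along the orbit, so completeness forces $S=0$.

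Hence $\phi^1=\phi^2=0$, and
\[
\Omega^1=-\phi^3\wedge\omega^2,\qquad\Omega^2=\phi^3\wedge\omega^1,\qquad\d\phi^3=0.
\]
The plane field is therefore the kernel of the nowhere vanishing closed form $\phi^3$.
\end{proof}

\begin{Example}
On $\R^3$, let
\[
\Omega=\bigl(\d y^2\wedge\d y^3,\ \ \d y^3\wedge\d y^1+y^1\d y^1\wedge\d y^2,\ \ 0\bigr).
\]
Condition \eqref{sign} holds everywhere, so the problem is solvable on every bounded open set. The kernels are spanned by $\partial_1$ and $\partial_2+y^1\partial_3$, which span a contact structure. So there is no complete solution on $\R^3$.
\end{Example}

\begin{Example}
On the torus $(\R/2\pi\mathbb Z)^3$, let $\Omega=\d\eta$, where
\[
\eta=\bigl(-\cos y^3\,\d y^1-\sin y^3\,\d y^2,\ \ \sin y^3\,\d y^1-(\cos y^3+\eps\cos y^1)\,\d y^2,\ \ \d y^3\bigr).
\]
The kernels of $\Omega^1$ and $\Omega^2$ are spanned by
\[
\cos y^3\,\partial_1+\sin y^3\,\partial_2\qquad\text{and}\qquad-\sin y^3\,\partial_1+\cos y^3\,\partial_2+\eps\sin y^1\,\partial_3.
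\]
So $\Omega$ is real-analytic and nonsingular, and it is locally solvable by \cite[Theorem~3.1]{BC}. When $\eps=0$, the coframing $\eta$ is a global solution. When $\eps\ne0$, the bracket of these two fields at the origin is $\eps\partial_3$, which is not in their span. By Proposition~\ref{complete}, there is then no global solution. This obstruction is not topological, since $\eta$ is still a coframing for $|\eps|<1$.
\end{Example}

\begin{Example}
On the ball $|y|<2$, let $\Omega=(\Upsilon,0,0)$, where $\Upsilon$ corresponds to the nowhere vanishing divergence-free field
\[
V=-y^2\partial_1+y^1\partial_2+\bigl((y^1)^2+(y^2)^2-1\bigr)\partial_3.
\]
The problem is locally solvable by \cite[Theorem~4.7]{BC}. Suppose that $\omega$ were a global solution, and write $\omega^2=\d w^2$ and $\omega^3=\d w^3$. By \cite[Example~4.1]{BC}, near each point $\omega^1=f\,\d w^1$, where $f$ is affine in $(w^2,w^3)$ with coefficients depending on $w^1$. It follows that $w^1$ is constant along each orbit of $V$, and that $(w^2,w^3)$ immerses the orbit into a straight line. This is impossible, because the unit circle in the plane $y^3=0$ is a closed orbit.
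\end{Example}

\end{document}
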